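\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[leqno]{amsmath}
\usepackage{geometry}
\title{Rigidity of HKT manifolds with polystable tangent bundle\\ and the quaternionic Calabi conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{conjecture*}{Conjecture}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\jpar}{\partial_J}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\textbf{Abstract:} We prove that a compact hyperK\"ahler with torsion manifold with trivial canonical bundle is hyperK\"ahler if and only if its holomorphic tangent bundle is polystable. Nothing is assumed about the dimension, the cohomology or the existence of K\"ahler metrics. For a generic induced complex structure the tangent bundle is always semistable, so this settles the quaternionic Calabi conjecture except when that bundle is a non-split extension. We also deduce that compact hyperK\"ahler with torsion manifolds of Fujiki class $\mathcal{C}$ are hyperK\"ahler.

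\section{Introduction and preliminaries}

This paper concerns compact hyperK\"ahler with torsion (HKT) manifolds with trivial canonical bundle, the class for which the quaternionic Calabi conjecture was formulated.

Let $(M,I,J,K)$ be a connected hypercomplex manifold of real dimension $4n$. As in \cite{AV10,S20}, endomorphisms act on tangent vectors from the right. We write $S_M$ for the sphere of complex structures $aI+bJ+cK$ with $a^2+b^2+c^2=1$. There is a unique torsion-free connection $\nabla$ preserving all of them, the Obata connection. Its holonomy lies in $GL_n(\hh)$. We call $M$ hyperK\"ahler if the given triple $I,J,K$ admits a hyperK\"ahler metric. This happens exactly when the holonomy of $\nabla$ is relatively compact. Types of forms and the operators $\partial$, $\overline{\partial}$ refer to $I$, and $\jpar=J^{-1}\overline{\partial}J$.

\begin{definition}
Let $g$ be a metric which is hermitian for every $L\in S_M$, and put $\omega_L=g(\cdot L,\cdot)$. It is an HKT metric if the $(2,0)$ form $\Omega=\omega_J-\sqrt{-1}\,\omega_K$ satisfies $\partial\Omega=0$.
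\end{definition}

\noindent The condition does not depend on the choice of the triple in $S_M$, see \cite{GP00}. Alesker and Verbitsky proposed in \cite{AV10} the following analogue of Yau's theorem.

\begin{conjecture*}
Let $M$ be a compact HKT manifold such that $(M,I)$ has holomorphically trivial canonical bundle. For every $F\in C^\infty(M)$ there are $A>0$ and $\phi\in C^\infty(M)$ with
\begin{equation}\label{MA}
(\Omega+\partial\jpar\phi)^n=Ae^F\Omega^n,\qquad \Omega+\partial\jpar\phi>0 .
\end{equation}
\end{conjecture*}

The $C^0$ estimate for (\ref{MA}) holds on every compact HKT manifold, by work of Alesker and Shelukhin \cite{AS17}, and Sroka gave a short proof in \cite{S20}. The known second order estimates need a special background metric. Alesker \cite{A13} solved the equation on flat hyperK\"ahler manifolds, and Dinew and Sroka \cite{DS23} on all compact hyperK\"ahler manifolds. Recently Gentili and Vezzoni \cite{GV26} treated locally conformally hyperK\"ahler manifolds, and Gentili, Trusiani and Vezzoni \cite{GTV26} obtained continuous solutions when $\nabla$ is flat. The difficulty in general is that $\nabla$ need not preserve any metric.

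One is thus led to ask how far from hyperK\"ahler the manifolds in the conjecture can be. Verbitsky showed that their holonomy lies in $SL_n(\hh)$ \cite{V07}. Examples which are not hyperK\"ahler include nilmanifolds \cite{DF02,BDV09} and simply connected torus bundles \cite{Sw10}. Compactness of the holonomy is a non-trivial question even when $(M,I)$ is K\"ahler. In that case Verbitsky proved that $(M,I)$ is holomorphically symplectic, and he conjectured that the given hypercomplex structure is hyperK\"ahler \cite{V05}. Pipitone Federico and Verbitsky confirmed this for complex tori \cite{PV25}.

We determine exactly when a manifold in the conjecture is hyperK\"ahler. For a hermitian metric $k$ on a holomorphic bundle over $(M,I)$, with Chern curvature $R^k$, the mean curvature is the hermitian endomorphism $\sum_i R^k(e_i,\overline{e_i})$, where $e_i$ is a $g$-unitary basis of $T^{1,0}_IM$.

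\begin{theoremletter}\label{A}
Let $(M,I,J,K,g)$ be a compact HKT manifold. Suppose that $T^{1,0}_IM$ carries a hermitian metric $k$ whose mean curvature vanishes, or more generally is negative semidefinite. Then the Chern connection of $k$ is the Obata connection. In particular $M$ is hyperK\"ahler.
\end{theoremletter}

The metric $k$ is not assumed to be K\"ahler or compatible with $J$. So the hypothesis can be checked by the theorem of Li and Yau \cite{LY87}: a polystable bundle of degree zero on a compact hermitian manifold has a metric of zero mean curvature. Degrees on $(M,L)$ are always taken with respect to the Gauduchon metric conformal to $g$.

\begin{theoremletter}\label{B}
Let $M$ be a compact HKT manifold such that $(M,I)$ has holomorphically trivial canonical bundle.
\begin{enumerate}
\item[(i)] The bundle $T^{1,0}_LM$ is semistable for all but countably many $L\in S_M$.
\item[(ii)] It is polystable for some $L\in S_M$ if and only if $M$ is hyperK\"ahler. In that case (\ref{MA}) is solvable for every $F$.
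\end{enumerate}
\end{theoremletter}

\begin{theoremletter}\label{C}
A compact HKT manifold such that $(M,I)$ is bimeromorphic to a K\"ahler manifold is hyperK\"ahler, and (\ref{MA}) is solvable on it for every $F$.
\end{theoremletter}

\begin{remark}
We do not prove the Alesker--Verbitsky conjecture in full. By Theorem \ref{B}, what remains is the case in which $T^{1,0}_LM$, for generic $L$, is a non-split extension of sheaves of degree zero. This case occurs, since it contains the examples of \cite{DF02,Sw10}. What the theorem rules out, in every dimension, is an irreducible example: a compact HKT manifold with trivial canonical bundle and stable tangent bundle which is not hyperK\"ahler.
\end{remark}

\begin{remark}
A hypercomplex manifold with $(M,I)$ K\"ahler admits an HKT metric \cite{V05}. Hence Theorem \ref{C} contains Verbitsky's conjecture mentioned above.
\end{remark}

\begin{remark}
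Neither assumption of Theorem \ref{B} can be dropped. The Hopf surface $(\hh\setminus\{0\})/2^{\mathbb{Z}}$ is HKT, and its tangent bundle is the sum of two copies of a line bundle. Next, let $a=(3+\sqrt5)/2$. The map $(q,w_1,w_2)\mapsto(q+1,aw_1,a^{-1}w_2)$ and a suitable lattice of translations in $\mathrm{Im}\,\hh\times\hh^2$ define a compact hypercomplex quotient of $\hh^3$. It has trivial canonical bundle and unbounded holonomy. Still, with $x=\mathrm{Re}\,q$, the metric $|dq|^2+a^{-2x}|dw_1|^2+a^{2x}|dw_2|^2$ is Chern flat.
\end{remark}

The proof of Theorem \ref{A} starts from Verbitsky's theory of hyperholomorphic bundles \cite{V96} and his Hodge theory on HKT manifolds \cite{V02,V07}. Lemmas \ref{volume}--\ref{harmonic} adapt his arguments, see also \cite{GLV17}. They show that the Chern connection of $k$ is hyperholomorphic, as is $\nabla$. This alone does not make the two equal, because a stable bundle may carry many non-hermitian hyperholomorphic connections \cite{KV98}.

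We regard the components of the difference of the two connections as quaternionic matrices. Their determinants are non-negative and integrate to zero, so the matrices are everywhere singular. The kernel of a component of maximal rank carries a closed positive form, and this gives a Liouville theorem along the kernel, Lemma \ref{liouville}. Using it repeatedly, in the spirit of the classical arguments for nullity distributions, we show that the kernel is parallel and has a parallel volume form. The determinant argument then applies in the transverse directions and contradicts the choice of the rank, unless that rank is zero.

\section{Rigidity of the Obata connection}

We put $E=T^{1,0}_IM$. The $(0,1)$ part of $\nabla$ on $E$ is its holomorphic structure, because $\nabla$ is torsion-free. For $Z\in E$ let
$$jZ=\overline{Z}J\in E,\qquad Z'=-ZJ\in\overline{E},$$
so that $j^2=-1$ and $(jZ)'=\overline{Z}$. For a covariant tensor $\eta$ on $E$ let
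$$\eta^\dagger(Z_1,\dots,Z_p)=\overline{\eta(jZ_1,\dots,jZ_p)}.$$
A form of even degree is called real if $\eta^\dagger=\eta$. Non-negative combinations of products of forms $\beta^\dagger\wedge\beta$, with $\beta\in E^*$, are called positive. The form $\Omega$ is real and positive. Repeated indices are summed.

Let $e_i$ be a frame of $E$ with dual frame $e^i$. On $(p,0)$ forms with values in a bundle with connection we define
$$\delta=e^i\wedge\nabla_{e_i},\qquad \delta_J=e^i\wedge\nabla_{e_i'}.$$
On scalar forms these are $\partial$ and $\jpar$. Thus for a section $v$ of $E^*$, the expression $\delta v$ denotes the $E^*$ valued form $Z\mapsto\nabla_Zv$, while $\partial v$ is its skew-symmetrization. For the Obata connection we have
\begin{equation}\label{dagger}
(\delta\eta)^\dagger=-\delta_J\eta^\dagger,\qquad(\delta_J\eta)^\dagger=\delta\eta^\dagger .
\end{equation}
In particular $\jpar\Omega=0$.

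To a two-form $R$ we associate the $(2,0)$ form
$$\widehat R(Z,W)=R(Z,W')-R(W,Z').$$
It is real when $R$ is purely imaginary. Since $\widehat R(Z,jZ)=R(Z,\overline Z)+R(jZ,\overline{jZ})$, the mean curvature of $k$ is a positive constant multiple of $\widehat{R^k}\wedge\Omega^{n-1}/\Omega^n$. If a connection has curvature $R$ of type $(1,1)$, then
\begin{equation}\label{complex}
\delta^2=\delta_J^2=0,\qquad\delta\delta_J+\delta_J\delta=\widehat R .
\end{equation}
Such a connection is called hyperholomorphic if $\widehat R=0$. The Obata connection is hyperholomorphic, because its curvature is of type $(1,1)$ for every $L\in S_M$, see \cite{So12}.

Finally, a real $(2,0)$ form can be diagonalized simultaneously with $\Omega$, cf. Lemma 3 in \cite{S20}. Splitting $\eta$ into real and imaginary parts we get, for $n\geq2$,
\begin{equation}\label{HR}
\eta\wedge\Omega^{n-1}=0\quad\Longrightarrow\quad\eta\wedge\eta^\dagger\wedge\Omega^{n-2}\leq0,\ \text{ with equality only for }\eta=0 .
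\end{equation}

In Subsections 2.1--2.3 we prove Theorem \ref{A}. Theorems \ref{B} and \ref{C} are deduced in Subsection 2.4.

\subsection{The holonomy bundle of the metric $k$}

\begin{lemma}\label{volume}
Let $M$ be a compact HKT manifold, and suppose that $\det E$ has a hermitian metric of non-positive mean curvature. Then this mean curvature vanishes, and the positive $(2n,0)$ form $\Theta$ of unit length is $\nabla$-parallel.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{volume}]
As $\Theta$ is real, $\nabla\Theta=(\alpha+\overline\alpha)\otimes\Theta$ for a $(1,0)$ form $\alpha$. The Chern connection on $\det E$ is then $\nabla+2\alpha$. By (\ref{complex}) its curvature satisfies $\widehat R=2\jpar\alpha$. This form is real, so it also equals $2\partial\alpha^\dagger$. Since $\partial\overline\Theta=\alpha\wedge\overline\Theta$, Stokes' theorem gives
$$0\geq\int_M\partial\alpha^\dagger\wedge\Omega^{n-1}\wedge\overline\Theta=\int_M\alpha^\dagger\wedge\alpha\wedge\Omega^{n-1}\wedge\overline\Theta .$$
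Hence $\alpha=0$.
\end{proof}

From now on $k$ is as in Theorem \ref{A}. Lemma \ref{volume}, applied to $\det k$, shows that the mean curvature of $k$ is traceless. Being semidefinite, it vanishes. For a $(2n,0)$ form $\eta$ we write $\int\eta$ for $\int_M\eta\wedge\overline\Theta$. By Stokes' theorem and (\ref{dagger}), every $(2n-1,0)$ form $\xi$ satisfies
\begin{equation}\label{stokes}
\int\partial\xi=\int\jpar\xi=0 .
\end{equation}

\begin{lemma}\label{instanton}
The Chern connection $\nabla^k$ of $k$ is hyperholomorphic.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{instanton}]
We know that $\widehat{R^k}\wedge\Omega^{n-1}=0$, which is the claim if $n=1$. Let $n\geq2$, and write $\nabla^k=\nabla+a$ with $a$ of type $(1,0)$. By (\ref{complex}) we have $\widehat{R^k}=\delta_Ja$, so $\tr(\widehat{R^k}\wedge\widehat{R^k})=\jpar\tr(a\wedge\delta_Ja)$. Therefore
$$\int\tr(\widehat{R^k}\wedge\widehat{R^k})\wedge\Omega^{n-2}=0 .$$
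At a point, $\widehat{R^k}=\sum\eta_l\otimes S_l$, where the $S_l$ are orthonormal hermitian endomorphisms and the $\eta_l$ are real forms with $\eta_l\wedge\Omega^{n-1}=0$. The integrand is $\sum\eta_l^2\wedge\Omega^{n-2}$, so all $\eta_l$ vanish by (\ref{HR}).
\end{proof}

A hypercomplex structure is real analytic in $I$-holomorphic coordinates, as follows from the twistor construction, cf. \cite{V99}. Contracting $\widehat{R^k}=0$ with a local real analytic hyperhermitian metric, we see that $k$ solves an analytic elliptic system. Hence $k$ is real analytic \cite{M58}.

Fix a $k$-unitary frame of $E$ at one point. Let $P$ be the closure of the set of frames obtained from it by $\nabla^k$-parallel transport. This is a compact, connected, real analytic principal bundle over $M$, whose structure group is the closure of the holonomy group of $\nabla^k$. From any point of $P$, piecewise analytic horizontal paths reach a dense set. In particular a smooth function with vanishing horizontal derivatives is constant.

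We pull back $E$, $\nabla$, $\Omega$ and $\Theta$ to $P$. A form on $P$ means a section of $\Lambda^pE^*$, and all derivatives on $P$ are taken along horizontal lifts. The commutator of two covariant derivatives is the sum of the Obata curvature and a vertical derivative determined by $R^k$. So, by Lemma \ref{instanton},
$$\delta^2=\delta_J^2=\delta\delta_J+\delta_J\delta=0\quad\text{on }P.$$
Integrals over $P$ are defined by first averaging over the fibres. Then (\ref{stokes}) remains true, and it gives for every smooth function $m$ on $P$
\begin{equation}\label{energy}
\int(\partial m)^\dagger\wedge\partial m\wedge\Omega^{n-1}=-\int\overline m\,\partial\jpar m\wedge\Omega^{n-1}=\int(\jpar m)^\dagger\wedge\jpar m\wedge\Omega^{n-1}.
\end{equation}

Let $u^1,\dots,u^{2n}$ be the tautological coframe on $P$. We use it to identify $E$ with the trivial bundle $\cc^{2n}$, so that $\nabla^k$ becomes ordinary differentiation. Since $\nabla-\nabla^k$ is of type $(1,0)$, there are one-forms $\gamma^i_l$ such that
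\begin{equation}\label{frame}
\delta_Ju^i=0,\qquad\delta(u^i)^\dagger=0,\qquad\delta u^i=\gamma^i_l\otimes u^l,\qquad\jpar\gamma^i_l=0 .
\end{equation}
The last equality comes from $\delta_J\delta u^i=0$. Theorem \ref{A} asserts that all $\gamma^i_l$ vanish.

\begin{lemma}\label{harmonic}
There are real analytic functions $X^i$ on $P$ such that the forms $\theta^i=u^i-\jpar X^i$ satisfy $\partial\theta^i=\jpar\theta^i=0$. The map $\theta=(\theta^i):E\to\cc^{2n}$ is invertible on a dense subset of $P$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{harmonic}]
Sections of $E$ over $M$ are equivariant maps $X:P\to\cc^{2n}$. On them the operator $X\mapsto\partial\jpar X\wedge\Omega^{n-1}/\Omega^n$ is elliptic and self-adjoint for the volume form $\Omega^n\wedge\overline\Theta$. If $W$ is in its kernel, then $\partial\overline{W^i}=0$ by (\ref{energy}), so $\int\overline{W^i}\,\partial u^i\wedge\Omega^{n-1}=0$. Hence we can choose $X$ so that $\partial\theta^i\wedge\Omega^{n-1}=0$.

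Clearly $\jpar\theta^i=0$. For $n=1$ we already have $\partial\theta^i=0$. For $n\geq2$ note that $(\partial\theta^i)^\dagger$ is $\partial$-closed, by (\ref{dagger}). Thus $\int\partial\theta^i\wedge(\partial\theta^i)^\dagger\wedge\Omega^{n-2}=0$, and $\partial\theta^i=0$ by (\ref{HR}). The equation $\partial\jpar X=\partial u$ does not involve $g$, so $X$ is real analytic for the same reason as $k$.

The function $u^1\wedge\dots\wedge u^{2n}/\Theta$ has modulus one and is annihilated by $\jpar$, so it is constant. By (\ref{stokes}),
$$\int\theta^1\wedge\dots\wedge\theta^{2n}=\int u^1\wedge\dots\wedge u^{2n}\neq0 .$$
The last assertion follows by analyticity.
\end{proof}

\subsection{A determinant obstruction and a Liouville theorem}

Let $\mathcal U$ be the space of linear combinations of the $u^i$ with constant complex coefficients. For $v\in\mathcal U$ put
$$B_v=\delta v+(\delta v)^\dagger=\delta v-\delta_Jv^\dagger .$$
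This is an $E^*$ valued one-form. We also view it as a bilinear form $B_v(Z,W)$, where $Z$ is the direction of differentiation. By (\ref{frame}),
\begin{equation}\label{closed}
B_v^\dagger=B_v,\qquad\delta B_v=\delta_JB_v=0 .
\end{equation}

A bilinear form with $B^\dagger=B$ is a quaternionic matrix, so its rank is even. If the rank is at most $2r$, the singular value decomposition reads
$$B=\sum_{l=1}^rt_l\,(\alpha_l\otimes\beta_l+\alpha_l^\dagger\otimes\beta_l^\dagger),$$
where $t_l\geq0$ and both $\{\alpha_l,\alpha_l^\dagger\}$ and $\{\beta_l,\beta_l^\dagger\}$ are $g$-orthonormal. Taking exterior products in both factors gives
\begin{equation}\label{svd}
\Lambda^{2r}B:=\frac{B^{2r}}{(2r)!}=(t_1\cdots t_r)^2\bigwedge_l(\alpha_l^\dagger\wedge\alpha_l)\otimes\bigwedge_l(\beta_l^\dagger\wedge\beta_l).
\end{equation}

\begin{lemma}\label{det}
Let $U\subset E^*$ be a $\nabla$-parallel, $\dagger$-invariant subbundle of rank $2r>0$ over $P$, such that $\Lambda^{2r}U$ has a parallel positive generator $w$. Suppose that $v\in\mathcal U$ satisfies $\delta v=\delta\tilde v$ for some smooth section $\tilde v$ of $U$. Then $B_v$ has rank less than $2r$ at every point.
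\end{lemma}
\begin{proof}[Proof of Lemma \ref{det}]
The form $B=B_v=\delta\tilde v-\delta_J\tilde v^\dagger$ takes values in $U$. By (\ref{svd}), $B^{2r}=T\otimes w$ for a positive form $T$. By (\ref{closed}),
$$B^{2r}=\delta(\tilde vB^{2r-1})-\delta_J(\tilde v^\dagger B^{2r-1}).$$
Both forms in brackets take values in $\cc w$, and $w$ is parallel. So $T=\partial\xi_1+\jpar\xi_2$ for some $\xi_1,\xi_2$. Then $\int T\wedge\Omega^{n-r}=0$, which forces $T=0$.
\end{proof}

Let $2r$ be the maximal rank of $B_v$, over all $v\in\mathcal U$ and all points of $P$. Lemma \ref{det} with $U=E^*$ gives $r<n$. \emph{Until the end of the proof of Theorem \ref{A} we assume, for a contradiction, that $r>0$.}

Fix $v_0\in\mathcal U$ for which the maximum is attained, and put $B=B_{v_0}$. Let $P^\circ$ be the set where $B$ has rank $2r$. It is open and, by analyticity, dense. Over $P^\circ$ we have two $j$-invariant subbundles of $E$ of rank $2n-2r$,
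$$\FF=\{Y:B(Y,\cdot)=0\},\qquad\GG=\{y:B(\cdot,y)=0\}.$$
Below, $Y$ always denotes a local section of $\FF$ and $y$ a local section of $\GG$. Write $B=B_i\otimes u^i$. The one-forms $B_i$ span the annihilator of $\FF$, and
\begin{equation}\label{Bi}
\jpar B_i=0,\qquad\GG=\{y\in\cc^{2n}:y^iB_i=0\}.
\end{equation}

We do not claim that $\FF$ defines a foliation. However, evaluating (\ref{closed}) on sections $Y_1,Y_2$ of $\FF$ shows that $\nabla_{Y_1}Y_2-\nabla_{Y_2}Y_1$ and $\nabla_{Y_1'}Y_2-\nabla_{Y_2'}Y_1$ lie in $\FF$. So for any one-form $\beta$,
\begin{equation}\label{ideal}
\beta|_\FF=0\quad\Longrightarrow\quad\partial\beta|_\FF=\jpar\beta|_\FF=0 .
\end{equation}
We call a function $m$ on $P^\circ$ \emph{basic} if $\partial m|_\FF=\jpar m|_\FF=0$. Equivalently, $m$ is constant along the real vector fields in $\FF\oplus\overline\FF$.

Let $\pi$ be the orthogonal projection of $\cc^{2n}$ onto $\GG^\perp$. Let $\lambda$ be the generator of $\det\GG$ of unit $k$-length which has the form $y_1\wedge jy_1\wedge\dots\wedge y_{n-r}\wedge jy_{n-r}$, and put $w=\iota_\lambda\Theta$. By (\ref{svd}),
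$$\Lambda^{2r}B=T\otimes w,$$
where $T$ is a positive decomposable $(2r,0)$ form on $P^\circ$ with kernel $\FF$.

\begin{lemma}\label{current}
On $P^\circ$ the following hold.
\begin{enumerate}
\item[(a)] $(\nabla_Yu^i)(y)=0$ for all $i$.
\item[(b)] The entries of $\pi$ are basic.
\item[(c)] $\partial T=\jpar T=0$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{current}]
Part (a) comes from the standard lemma on spaces of matrices of bounded rank, cf. \cite{Fl62}. If $B_v(Y,y)\neq0$ at some point for some $v\in\mathcal U$, then $B+sB_v=B_{v_0+sv}$ has rank greater than $2r$ there for small real $s\neq0$. So $B_v(Y,y)=0$ for all $v$. Now use $2\delta v=B_v-\sqrt{-1}\,B_{\sqrt{-1}v}$.

Since $\delta B=0$, we have for every $Z$
$$B(Z,\nabla_Yy)=-(\nabla_YB)(Z,y)=-(\nabla_ZB)(Y,y)=0 .$$
In the same way $\delta_JB=0$ gives $B(Z,\nabla_{Y'}y)=0$. So along real vector fields in $\FF\oplus\overline\FF$ the connection $\nabla$ preserves $\GG$. By (a) and (\ref{frame}), in these directions it agrees on $\GG$ with the unitary connection $\nabla^k$. This proves (b).

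It also shows that in these directions $\nabla$ preserves both $j$ and $k$ on $\GG$. Hence it annihilates $\lambda$ and $w$, so $T\wedge\delta w=T\wedge\delta_Jw=0$. As $T\otimes w$ is $\delta$- and $\delta_J$-closed, (c) follows.
\end{proof}

The function $\Delta=|\Lambda^{2r}B|_k^2$ is real analytic on $P$ and is positive exactly on $P^\circ$.

\begin{lemma}\label{liouville}
Let $m$ be a smooth complex function on $P^\circ$ with $|m|\leq C\Delta^{-\ell}$ for some $C,\ell>0$. If $\partial\jpar m|_\FF=0$ and $\jpar m|_\FF$ is bounded, then $m$ is basic. In particular $m$ is basic if $\jpar m|_\FF=0$ or $\partial m|_\FF=0$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{liouville}]
Let $\mu$ be the finite measure on $P^\circ$ given by $T\wedge\Omega^{n-r}$. In this proof, inner products of one-forms are the $g$-inner products of their restrictions to $\FF$, and $\|\cdot\|$ is the norm in $L^2(\mu)$. Up to a positive constant, $\langle\alpha,\beta\rangle\,d\mu$ is given by $\beta^\dagger\wedge\alpha\wedge T\wedge\Omega^{n-r-1}$. Since $\partial\jpar m\wedge T=0$, Lemma \ref{current}(c) and (\ref{stokes}) give
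\begin{equation}\label{weak}
\int\langle\partial m,\partial\psi\rangle\,d\mu=0\qquad\text{for all }\psi\in C_c^\infty(P^\circ).
\end{equation}

Let $0<\epsilon<1$, $N\geq1$ and $q=1+|m|^2/N^2$. Then
$$\partial(q^{\epsilon-1}m)=q^{\epsilon-1}\Big[\big(1-(1-\epsilon)(1-q^{-1})\big)\,\partial m-(1-\epsilon)\frac{m^2}{N^2q}\,\partial\overline m\Big].$$
The first coefficient in the bracket is at least $\epsilon$, and the second has modulus at most $1-q^{-1}$. Moreover $|\partial\overline m|=|\jpar m|$ and $|m|\leq Nq^{1/2}$. Take $\psi=\chi^2q^{\epsilon-1}m$ in (\ref{weak}), where $0\leq\chi\leq1$ has compact support in $P^\circ$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{cacc}
\epsilon\,\|\chi q^{(\epsilon-1)/2}\partial m\|\leq\|(1-q^{-1})\jpar m\|+2N\|q^{\epsilon/2}\partial\chi\| .
\end{equation}

Let $t=t_1\cdots t_r$ be as in (\ref{svd}). Being a product of singular values, $t$ is Lipschitz on $P$. It is smooth on $P^\circ$, and $t^4$ is comparable with $\Delta$. By (\ref{svd}) we have $d\mu\leq Ct^2dV$, where $dV$ is a smooth volume on $P$. Choose $\chi$ to be a function of $t$ which vanishes for $t\leq s$, equals one for $t\geq2s$, and has derivative at most $C/s$. Then
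$$\|q^{\epsilon/2}\partial\chi\|^2\leq C\int_{\{s\leq t\leq2s\}}\Delta^{-2\ell\epsilon}\,dV .$$
Small negative powers of a non-zero real analytic function are locally integrable. So we can fix $\epsilon$ for which the right hand side tends to zero as $s\to0$. Then (\ref{cacc}) becomes
$$\epsilon\,\|q^{(\epsilon-1)/2}\partial m\|\leq\|(1-q^{-1})\jpar m\| .$$
As $N\to\infty$ the right hand side tends to zero by dominated convergence. Hence $\partial m|_\FF=0$, that is $\jpar\overline m|_\FF=0$. The same argument applied to $\overline m$ gives $\jpar m|_\FF=0$. The last assertion follows from (\ref{ideal}), applied to $m$ or to $\overline m$.
\end{proof}

\subsection{The kernel is parallel}

Call a function on $P^\circ$ \emph{moderate} if it is a smooth function on $P$ divided by a power of $\Delta$. Call a form moderate if its coefficients in the coframe $u^i$ are. Moderate functions satisfy the growth condition of Lemma \ref{liouville}, and they are preserved by sums, products, conjugation and differentiation. By the Cayley--Hamilton theorem for $B^*B$, the Moore--Penrose inverse of the matrix of $B$ has moderate entries. Consequently $\pi$ is moderate. Also, every moderate one-form $\beta$ vanishing on $\FF$ can be written uniquely as
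$$\beta=b^lB_l,\qquad b\in\GG^\perp,$$
and $b$ is moderate. All expansions in the $B_l$ below are normalized in this way. By (\ref{Bi}) and Lemma \ref{current}(b),
\begin{equation}\label{coeff}
\iota_Y\jpar\beta=(Y'b^l)B_l,\qquad Y'b\in\GG^\perp .
\end{equation}
Together with Lemma \ref{liouville} this gives
\begin{equation}\label{basiccoeff}
\jpar\beta=0\quad\Longrightarrow\quad b\text{ is basic}.
\end{equation}

\begin{lemma}\label{parallel}
We have $\theta(\FF)\subset\GG$. The coefficients in the expansion $\pi^i_h\theta^h=m^{il}B_l$ are basic, and $\GG$ is $\nabla$-parallel on $P^\circ$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{parallel}]
By Lemma \ref{harmonic}, $\partial v_0=\partial\jpar X_0$ for a constant linear combination $X_0$ of the $X^i$. Put $f=X_0+\overline{X_0}$. Skew-symmetrizing $B$ we get
$$B_i\wedge u^i=\partial v_0+(\partial v_0)^\dagger=\partial\jpar f .$$
The left hand side vanishes on $\FF$, so $f$ is basic by Lemma \ref{liouville}. Write $\partial f=c^iB_i$. Applying $\jpar$ gives $B_i\wedge(u^i-\jpar c^i)=0$. Contracting with $Y$ we obtain
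\begin{equation}\label{radiant}
\pi(Y)=Y'c .
\end{equation}
Hence the moderate vector valued function $z=c-\pi X$ satisfies $\jpar z=\pi\theta$ on $\FF$, and this form is bounded. By (\ref{ideal}) and Lemma \ref{current}(b), $\partial\jpar z=\partial\pi\wedge\theta=0$ on $\FF$. So $z$ is basic by Lemma \ref{liouville}. This means $\pi\theta|_\FF=0$, which is the first claim.

The forms $\jpar\pi^i_h$ vanish on $\FF$ and are $\jpar$-closed. By (\ref{basiccoeff}),
$$\jpar\pi^i_h=\Pi^{il}_hB_l$$
with basic coefficients $\Pi^{il}_h$. Applying (\ref{coeff}) to the form $\pi^i_h\theta^h=m^{il}B_l$ gives
\begin{equation}\label{gauss}
\jpar m^{il}=-\Pi^{il}_h\theta^h\quad\text{on }\FF .
\end{equation}
Put $\tilde m^{il}=m^{il}/(1+|\Pi|^2)$. On $\FF$, the form $\jpar\tilde m^{il}$ is a combination of the $\partial$-closed forms $\theta^h$ with bounded basic coefficients. By (\ref{ideal}), Lemma \ref{liouville} applies to $\tilde m^{il}$. Thus $m^{il}$ is basic, and (\ref{gauss}) gives $\Pi^{il}_h\theta^h(Y)=0$.

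The bundles $\FF$ and $\GG$ have the same rank, so $\theta(\FF)=\GG$ on a dense set by Lemma \ref{harmonic}. Therefore $(\jpar\pi)y=0$ on $P^\circ$. Differentiating $\pi y=0$ we find $\nabla_{Z'}y\in\GG$ for every $Z\in E$. As $\GG$ is $j$-invariant, also $\nabla_Zy=-j\nabla_{\overline Z}(jy)\in\GG$.
\end{proof}

\begin{lemma}\label{constant}
The subspace $\GG\subset\cc^{2n}$ does not depend on the point. It defines a $\nabla$-parallel, $j$-invariant subbundle over the whole of $P$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{constant}]
At each point of $P$ consider the space of vectors $y$ such that $(\nabla^pB)(\dots,y)=0$ for all $p\geq0$. On $P^\circ$ this space is $\GG$, by Lemma \ref{parallel}. It is preserved by parallel transport along analytic horizontal arcs. Indeed, if all arguments are parallel along the arc, then $(\nabla^pB)(\dots,y)$ is an analytic function whose derivatives all vanish at the initial point. Such arcs connect any point to $P^\circ$, so these spaces have constant dimension. They form a smooth, parallel, $j$-invariant extension of $\GG$.

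Now $\lambda$ is a smooth map from $P$ to the unit sphere of $\Lambda^{2n-2r}\cc^{2n}$. Since $\GG$ is parallel, (\ref{frame}) gives $\jpar\lambda=\beta\otimes\lambda$ for a one-form $\beta$. Differentiating $|\lambda|^2=1$ shows that the component of $\partial\lambda$ along $\lambda$ is $-\beta^\dagger$, which has the same norm as $\jpar\lambda$. By (\ref{energy}), the component of $\partial\lambda$ orthogonal to $\lambda$ vanishes. So the line $\cc\lambda$ is constant along horizontal paths, and hence on $P$.
\end{proof}

After a constant unitary change of the coframe we may assume that $\GG$ is the annihilator of
$$U=\mathrm{span}\{u^1,\dots,u^{2r}\}.$$
From now on $a,b\leq2r<\mu,\nu$. Thus $B=B_a\otimes u^a$, and the $B_a$ are linearly independent on $P^\circ$. Write
$$(u^\mu)^\dagger=H^\mu_iu^i .$$
The functions $H^\mu_i$ are smooth on $P$. The square matrix $(H^\mu_\nu)$ is invertible, because $U$ is $\dagger$-invariant. By (\ref{frame}),
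\begin{equation}\label{H}
\partial H^\mu_l=-H^\mu_i\gamma^i_l .
\end{equation}

\begin{lemma}\label{trivial}
We have $\FF=\GG$ on $P^\circ$, and $\gamma^i_\nu=0$ on $P$ for all $i$ and $\nu$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{trivial}]
By Lemma \ref{parallel}, $\theta^a=m^{ab}B_b$ with basic coefficients. The matrix $(m^{ab})$ is invertible on a dense set, by Lemma \ref{harmonic}. So $\partial\theta^a=0$ gives
\begin{equation}\label{invariant}
\iota_Y\partial B_b=0 .
\end{equation}
Contracting $0=\delta B=\partial B_b\otimes u^b-B_b\wedge\delta u^b$ with $Y$, we get
\begin{equation}\label{ua}
\gamma^b_l|_\FF=0\quad\text{for all }l .
\end{equation}

Recall that $\partial f=c^bB_b$. Applying $\iota_Y\partial$ and using (\ref{invariant}), we find $\partial c|_\FF=0$. So $c$ is basic by Lemma \ref{liouville}, and (\ref{radiant}) gives $\pi(Y)=0$. This proves $\FF=\GG$.

Lemma \ref{current}(a) now shows that $\partial\jpar X^i=\partial u^i$ vanishes on $\FF$. Hence $X^i$ is basic. By (\ref{basiccoeff}), $\jpar X^i$ is a combination of the $B_a$ with basic coefficients. Then (\ref{invariant}) gives $\iota_Y\partial u^i=0$, that is
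\begin{equation}\label{symmetric}
(\nabla_Zu^i)(Y)=(\nabla_Yu^i)(Z)\quad\text{for all }Z\in E .
\end{equation}

It remains to show that the right hand side of (\ref{symmetric}) vanishes. By Lemma \ref{current}(a) we have $\gamma^i_\nu|_\FF=0$. So (\ref{H}) gives $\partial H^\mu_\nu|_\FF=0$, and $H^\mu_\nu$ is basic. By (\ref{H}) and (\ref{ua}),
$$\partial H^\mu_a=-H^\mu_\nu\gamma^\nu_a\quad\text{on }\FF .$$
Since $\jpar\gamma^\nu_a=0$, (\ref{ideal}) shows that $\partial\jpar H^\mu_a|_\FF=0$. By Lemma \ref{liouville} the function $H^\mu_a$ is basic, so $\gamma^\nu_a|_\FF=0$. We have now shown that every $\gamma^i_l$ vanishes on $\FF$. By (\ref{symmetric}) and $\FF=\GG$, we get $\gamma^i_\nu=0$ on $P^\circ$, and by continuity on $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $r>0$, and keep the notation above. By Lemma \ref{constant} the bundle $U$ is parallel. By Lemma \ref{trivial}, the connections $\nabla$ and $\nabla^k$ agree on $\GG$ in all directions. So $\lambda$ is parallel, and $w=\iota_\lambda\Theta$ is a parallel positive generator of $\Lambda^{2r}U$.

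Moreover (\ref{H}) gives $\partial H^\mu_\nu=0$ on $P$. By (\ref{energy}) the matrix $(H^\mu_\nu)$ is constant. Let $(G^\nu_\mu)$ be its inverse. Then
$$\tilde u^\nu=u^\nu-G^\nu_\mu(u^\mu)^\dagger$$
is a section of $U$, and $\delta\tilde u^\nu=\delta u^\nu$ by (\ref{frame}). Replacing each $u^\nu$ by $\tilde u^\nu$ in $v_0$, we obtain a section $\tilde v$ of $U$ with $\delta\tilde v=\delta v_0$. Lemma \ref{det} says that $B$ has rank less than $2r$ everywhere. This contradicts the choice of $v_0$.

Hence $r=0$, that is $B_v=0$ for all $v\in\mathcal U$. Since $2\delta v=B_v-\sqrt{-1}\,B_{\sqrt{-1}v}$, all $\gamma^i_l$ vanish and $\nabla=\nabla^k$. The metric $k(Z,Z)+k(jZ,jZ)$ is then hyperhermitian and parallel for the torsion-free connection $\nabla$, so it is hyperK\"ahler.
\end{proof}

\subsection{Stability and the equation (\ref{MA})}

\begin{proof}[Proof of Theorem \ref{B}]
Part (i) follows the argument of \cite{V09,SV12}. A holomorphic trivialization gives a flat metric on $\det E$, so Lemma \ref{volume} provides a parallel form $\Theta$. Hence the holonomy lies in $SL_n(\hh)$, and every $(M,L)$ has a parallel holomorphic volume form. Up to a constant factor, the $g$-length $h$ of this form does not depend on $L$.

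For a one-form $\xi$ on $M$ we have $\widehat{d\xi}=\partial\xi_1+\jpar\xi_2$, where $\xi_1(Z)=\xi(Z')$ and $\xi_2(Z)=\xi(Z)$. By (\ref{stokes}), $\int_Md\xi\wedge h\,\omega_I^{2n-1}=0$. So $h\,\omega_I^{2n-1}$ is closed, and likewise $h\,\omega_L^{2n-1}$ for every $L$. Up to a positive constant, the degree of a line bundle on $(M,L)$ with Chern form $\eta$ is therefore
$$\int_Mh\,\langle\eta,\omega_L\rangle\,\mathrm{vol}_g .$$
For closed $\eta$ this expression depends only on the class $[\eta]$, and it is linear in $L$. So it equals $\langle V([\eta]),L\rangle$ for a vector $V([\eta])\in\rr^3$. If $\eta$ is of type $(1,1)$ for $L$, then $V([\eta])$ is a multiple of $L$. Exclude the countably many $L$ which are proportional to a non-zero vector $V(c)$ with $c$ an integral class. For all other $L$, every coherent sheaf on $(M,L)$ has degree zero, so $T^{1,0}_LM$ is semistable.

For (ii) we may assume $L=I$, after rotating the triple. The bundle $E$ has degree zero. If it is polystable, it has a metric of zero mean curvature by \cite{LY87}, and $M$ is hyperK\"ahler by Theorem \ref{A}. By the theorem of Dinew and Sroka \cite{DS23}, on a compact hyperK\"ahler manifold (\ref{MA}) is solvable for every HKT form $\Omega$ and every $F$.

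Conversely, the Chern connection of a hyperK\"ahler metric is $\nabla$, which is hyperholomorphic. So its mean curvature with respect to $g$ vanishes, and $E$ is polystable by the Kobayashi--L\"ubke theorem.
\end{proof}

For Theorem \ref{C}, and only there, we need the following result. If a compact K\"ahler manifold has pseudoeffective canonical bundle, then every torsion-free quotient of its cotangent bundle has pseudoeffective determinant. This is due to Campana and P\u{a}un \cite{CP19} in the projective case, and to Cao and P\u{a}un \cite{CaP25}, building on work of Ou \cite{O25}, in the K\"ahler case. The splitting argument below follows Loray, Pereira and Touzet \cite{LPT18}.

\begin{proof}[Proof of Theorem \ref{C}]
The bundle $\det E$ is smoothly trivial, so by the $\partial\overline\partial$-lemma it has a flat hermitian metric. Lemma \ref{volume} then gives a holomorphic volume form $\Theta$. By Theorem \ref{B} it is enough to show that $E$ is polystable.

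Let $S\subset E$ be a saturated subsheaf of corank $p$, with $0<p<2n$, and put $\LL=\det(E/S)=(\det S)^{-1}$. A K\"ahler modification of $(M,I)$ has effective canonical bundle. Applying the result quoted above to it and pushing forward, we see that $\LL$ has a singular metric with positive curvature current. Hence $\deg S\leq0$. If $\deg S=0$, then this current vanishes and $\LL$ is unitary flat. We claim that $S$ is then a direct summand of $E$.

The quotient map defines a non-zero, decomposable, holomorphic $p$-form $\sigma$ with values in $\LL$. Hodge symmetry between types $(l,0)$ and $(0,l)$, with unitary flat coefficients, holds on $(M,I)$, because both groups are bimeromorphic invariants. So $\overline\sigma$ gives a non-zero class in $H^p(M,\LL^{-1})$. By Serre duality and Hodge symmetry again, there is a holomorphic $(2n-p)$-form $\tau$ with values in $\LL^{-1}$ such that
$$\int_M\overline{\sigma\wedge\tau}\wedge\Theta\neq0 .$$
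Thus $\sigma\wedge\tau$ is a non-zero constant multiple of $\Theta$. It follows that $S=\ker\sigma$ is a subbundle and that $\tau|_S$ vanishes nowhere. Sending $Z\in E$ to the unique $W\in S$ with $(\iota_Z\tau)|_S=(\iota_W\tau)|_S$ defines a holomorphic projection onto $S$.

So $E$ is semistable, and every saturated subsheaf of degree zero is a direct summand. Hence $E$ is polystable.
\end{proof}

\begin{thebibliography}{GTV26}
\small
\bibitem[A13]{A13} S. Alesker, \emph{Solvability of the quaternionic Monge-Amp\`ere equation on compact manifolds with a flat hyperK\"ahler metric}, Adv. Math. 241 (2013).
\bibitem[AS17]{AS17} S. Alesker, E. Shelukhin, \emph{A uniform estimate for general quaternionic Calabi problem}, Adv. Math. 316 (2017).
\bibitem[AV10]{AV10} S. Alesker, M. Verbitsky, \emph{Quaternionic Monge-Amp\`ere equation and Calabi problem for HKT-manifolds}, Israel J. Math. 176 (2010).
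\bibitem[BDV09]{BDV09} M. L. Barberis, I. Dotti, M. Verbitsky, \emph{Canonical bundles of complex nilmanifolds, with applications to hypercomplex geometry}, Math. Res. Lett. 16 (2009).
\bibitem[CP19]{CP19} F. Campana, M. P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).
\bibitem[CaP25]{CaP25} J. Cao, M. P\u{a}un, \emph{Remarks on relative canonical bundles and algebraicity criteria for foliations in K\"ahler context}, preprint (2025).
\bibitem[DS23]{DS23} S. Dinew, M. Sroka, \emph{On the Alesker-Verbitsky conjecture on hyperK\"ahler manifolds}, Geom. Funct. Anal. 33 (2023).
\bibitem[DF02]{DF02} I. Dotti, A. Fino, \emph{HyperK\"ahler torsion structures invariant by nilpotent Lie groups}, Classical Quantum Gravity 19 (2002).
\bibitem[Fl62]{Fl62} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. 37 (1962).
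\bibitem[GTV26]{GTV26} G. Gentili, A. Trusiani, L. Vezzoni, \emph{Continuous solutions to the quaternionic Monge-Amp\`ere equation on locally flat HKT manifolds}, arXiv:2609.21528.
\bibitem[GV26]{GV26} G. Gentili, L. Vezzoni, \emph{HKT geometry on locally conformally hyperk\"ahler manifolds}, arXiv:2610.07897.
\bibitem[GLV17]{GLV17} G. Grantcharov, M. Lejmi, M. Verbitsky, \emph{Existence of HKT metrics on hypercomplex manifolds of real dimension 8}, Adv. Math. 320 (2017).
\bibitem[GP00]{GP00} G. Grantcharov, Y. S. Poon, \emph{Geometry of hyper-K\"ahler connections with torsion}, Comm. Math. Phys. 213 (2000).
\bibitem[KV98]{KV98} D. Kaledin, M. Verbitsky, \emph{Non-Hermitian Yang-Mills connections}, Selecta Math. 4 (1998).
\bibitem[LY87]{LY87} J. Li, S.-T. Yau, \emph{Hermitian-Yang-Mills connection on non-K\"ahler manifolds}, in: Mathematical Aspects of String Theory, World Scientific, 1987.
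\bibitem[LPT18]{LPT18} F. Loray, J. V. Pereira, F. Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. 213 (2018).
\bibitem[M58]{M58} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I}, Amer. J. Math. 80 (1958).
\bibitem[O25]{O25} W. Ou, \emph{A characterization of uniruled compact K\"ahler manifolds}, preprint (2025).
\bibitem[PV25]{PV25} A. Pipitone Federico, M. Verbitsky, \emph{Exotic hypercomplex structures on a torus do not exist}, arXiv:2506.18179.
\bibitem[So12]{So12} A. Soldatenkov, \emph{Holonomy of the Obata connection on $SU(3)$}, Int. Math. Res. Not. (2012).
\bibitem[SV12]{SV12} A. Soldatenkov, M. Verbitsky, \emph{Subvarieties of hypercomplex manifolds with holonomy in $SL(n,\hh)$}, J. Geom. Phys. 62 (2012).
\bibitem[S20]{S20} M. Sroka, \emph{The $C^0$ estimate for the quaternionic Calabi conjecture}, Adv. Math. 370 (2020).
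\bibitem[Sw10]{Sw10} A. Swann, \emph{Twisting Hermitian and hypercomplex geometries}, Duke Math. J. 155 (2010).
\bibitem[V96]{V96} M. Verbitsky, \emph{Hyperholomorphic bundles over a hyperk\"ahler manifold}, J. Algebraic Geom. 5 (1996).
\bibitem[V99]{V99} M. Verbitsky, \emph{Hypercomplex varieties}, Comm. Anal. Geom. 7 (1999).
\bibitem[V02]{V02} M. Verbitsky, \emph{HyperK\"ahler manifolds with torsion, supersymmetry and Hodge theory}, Asian J. Math. 6 (2002).
\bibitem[V05]{V05} M. Verbitsky, \emph{Hypercomplex structures on K\"ahler manifolds}, Geom. Funct. Anal. 15 (2005).
\bibitem[V07]{V07} M. Verbitsky, \emph{Hypercomplex manifolds with trivial canonical bundle and their holonomy}, Amer. Math. Soc. Transl. Ser. 2, 221 (2007).
\bibitem[V09]{V09} M. Verbitsky, \emph{Balanced HKT metrics and strong HKT metrics on hypercomplex manifolds}, Math. Res. Lett. 16 (2009).
\end{thebibliography}

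\end{document}
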